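\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\into}{\hookrightarrow}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Whitney spheres and Liouville embeddings\\
of hypersurface complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ganatra and Siegel classified the pairs of normal crossing
hypersurface complements in $\CP^n$ that admit a Liouville embedding,
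under an upper bound on the degree of the target divisor, and
conjectured that this bound is unnecessary. For source divisors that
contain a hyperplane, we prove the conjecture whenever the target has
at most one nonlinear component. For targets with $p$ nonlinear
components we prove it for all such sources of total degree at least
$n+1+2n(p-1)$. In both cases the degrees of the target and its number
of hyperplanes are arbitrary. The new ingredient is a covering
argument for Whitney spheres, which allows us to delete hyperplanes
from the target without losing exactness. We do not prove the
conjecture in full.
\end{abstract}

\section{Introduction}

This paper gives new obstructions to exact symplectic embeddings
between complements of projective hypersurfaces. Throughout, $n\geq2$.
\medskip

{\bf Hypersurface complements. }
For a tuple $d=(d_1,\dots,d_k)$ of positive integers, let $X_d$ be the
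Liouville domain obtained from $\CP^n$ by removing a neighbourhood of
$k$ smooth hypersurfaces of degrees $d_1,\dots,d_k$ in general
position. We call an entry {\em nonlinear} if it is at least $2$, and
put
$$
 |d|:=\sum_i d_i,\qquad m(d):=\#\{i\mid d_i=1\},\qquad
 \nu(d):=|d|-m(d).
$$
A {\em Liouville embedding} $\iota:(X,\lambda)\into(X',\lambda')$ is a
smooth embedding such that $\iota^*\lambda'-c\lambda$ is exact for
some $c>0$. We write $X\into X'$ if there is one.

Following Ganatra and Siegel~\cite{GS}, write $d\preceq d'$ if $d'$
arises from $d$, up to reordering, by repeatedly replacing two entries
by their sum or duplicating an entry. If $m(d)\geq1$ this is a bin
packing condition: it says that the entries of $d$ can be distributed
into bins whose sizes are the entries of $d'$
(Lemma~\ref{lem:packing}). Ganatra and Siegel showed that
$d\preceq d'$ implies $X_d\into X_{d'}$. They proved the converse for
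$|d|,|d'|\geq n+1$ under the assumption
\begin{equation}\label{eq:GS}
   |d'|<2|d|-n-1,
\end{equation}
and conjectured that~\eqref{eq:GS} can be dropped. They also settled
the case in which the target consists only of hyperplanes, and the
case in which the source has one component~\cite[Examples~1.12
and~1.13]{GS}. Embeddings between hyperplane complements were treated
independently by Moreno and Zhou~\cite{MZ}.

Inequality~\eqref{eq:GS} excludes all but finitely many targets for a
given source, and it excludes every target if $|d|=n+1$. Our two main
results put no bound on $|d'|$.

\begin{thm}\label{thm:main}
Let $m(d)\geq1$ and $|d|\geq n+1$, and let $\Delta$ be the largest
entry of $d$. Suppose that $d'$ has $p$ nonlinear entries and
\begin{equation}\label{eq:main}
   |d|\geq n+1+(p-1)\min\{\Delta-1,2n\}.
\end{equation}
Then $X_d\into X_{d'}$ if and only if $d\preceq d'$.
\end{thm}

\begin{thm}\label{thm:quadrics}
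Let $d$ consist of $m\geq1$ entries $1$ and $b$ entries $2$, with
$|d|\geq n+1$, and let $o$ be the number of odd nonlinear entries of
$d'$. Suppose that $m+b\geq n-1$ or $|d|\geq n+o$. Then
$X_d\into X_{d'}$ if and only if $d\preceq d'$, that is, if and only
if
$$
   |d|\leq|d'|\quad\text{and}\quad
   b\leq\sum_j\lfloor d'_j/2\rfloor.
$$
\end{thm}

For fixed $n$ and $p$, only finitely many sources
violate~\eqref{eq:main}. For $p\leq1$ the condition is automatic, and
we obtain a complete answer for these targets.

\begin{cor}\label{cor:one}
Let $m(d)\geq1$ and $|d|\geq n+1$. For $\delta\geq2$ and $N\geq0$, the
domain $X_d$ has a Liouville embedding into the complement of a
hypersurface of degree $\delta$ and $N$ hyperplanes if and only if
$$
   \nu(d)\leq\delta\quad\text{and}\quad|d|\leq\delta+N.
$$
\end{cor}

For example, in $\CP^5$ the complement of a hyperplane, a quadric and
a cubic has no Liouville embedding into the complement of a quartic
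and any number of hyperplanes.

The embeddings constructed in~\cite{GS} are Weinstein embeddings, so
these statements hold for Weinstein embeddings as well.
\medskip

{\bf Deleting hyperplanes. }
Both theorems rest on the fact that a Liouville embedding never needs
more hyperplanes in the target than there are in the source. Here no
assumption on $|d|$ is made.

\begin{thm}\label{thm:delete}
Let $m(d)\geq1$ and $X_d\into X_{d'}$. Then $X_d\into X_{d''}$ for a
subtuple $d''$ of $d'$ which contains all nonlinear entries of $d'$
and satisfies $m(d'')\leq m(d)$.
\end{thm}

The total degree is monotone under Liouville embeddings when
$|d|\geq n+1$ (see~\cite{GS} and Lemma~\ref{lem:monotone} below).
Theorem~\ref{thm:delete} gives a second monotone quantity.

\begin{cor}\label{cor:nu}
If $m(d)\geq1$, $|d|\geq n+1$ and $X_d\into X_{d'}$, then
$\nu(d)\leq\nu(d')$.
\end{cor}

\begin{proof}
With $d''$ as in Theorem~\ref{thm:delete}, we have
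$\nu(d)+m(d)=|d|\leq|d''|\leq\nu(d')+m(d)$.
\end{proof}

The idea of the proof of Theorem~\ref{thm:delete} is as follows. Each
nonlinear component of the source gives rise to an immersed Lagrangian
sphere with one double point, and the loop through the double point is
a meridian of that component. If this meridian linked two hyperplanes
of the target differently, the sphere would lift to an embedded
Lagrangian sphere in $\C^n$. By Gromov's theorem~\cite{Gr} there is
none. So the hyperplanes of the target define only a low-dimensional
family of Liouville classes on the source, and Carath\'eodory's
theorem lets us discard most of them.

Applying Gromov's theorem in a covering space is a classical device,
see e.g.~\cite{LS}. The other holomorphic curve input comes from
stretching the neck for lines with a local tangency condition, a
method due to Cieliebak and Mohnke~\cite{CM}. We use it only through
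the theorems of~\cite{CM} and~\cite{GS} stated in
Section~\ref{sec:complements}.

\begin{remark}
(a) Ganatra and Siegel left open whether their conjecture follows from
the numerical data produced by their neck stretching argument. It does
not, as Example~\ref{ex:data} shows.

(b) We do not treat sources without a hyperplane, and our results do
not decide all cases in which~\eqref{eq:main} fails. For sources as in
Theorem~\ref{thm:quadrics} they prove the conjecture for all targets
when $n\leq5$. The first such case that they leave open is
$d=(1,2,2,2)$, $d'=(3,3,1,\dots,1)$ in $\CP^6$.
\end{remark}

\section{Hypersurface complements}\label{sec:complements}

In this section we fix models for the domains $X_d$, state the results
that we quote, and draw three consequences from them.
\medskip

{\bf Weights and Liouville forms. }
Let $\om$ be the Fubini--Study form on $\CP^n$ for which lines have
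area $1$, and write $d^c\phi=d\phi\circ i$. Let $s_1,\dots,s_k$ be
homogeneous polynomials of degrees $d_1,\dots,d_k$ whose zero sets
$D_i$ are smooth and cross normally. Put
$V:=\CP^n\setminus\bigcup_iD_i$.

A {\em weight} is a vector $a\in\R_{\geq0}^k$ with $\sum_ia_id_i=1$.
It defines
$$
   \phi_a:=-\frac1{2\pi}\sum_ia_i\log\frac{|s_i(z)|}{|z|^{d_i}},
   \qquad\lambda_a:=-d^c\phi_a
$$
on the complement of those $D_i$ with $a_i>0$, and there
$d\lambda_a=\om$. Note that $\lambda_a$ is an affine function of $a$.

If all $a_i$ are positive, then $\phi_a$ is exhausting on $V$ and its
critical set is compact. Every sufficiently large sublevel set of
$\phi_a$, equipped with $\lambda_a$, is then a Liouville domain and a
deformation retract of $V$. This is the domain $X_d$. Up to Liouville
deformation it does not depend on the $s_i$, the positive weight or
the level. The existence of a Liouville embedding depends only on the
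deformation classes, and the relation $\into$ is transitive. See
\cite{GS} and~\cite[Section~4]{Se} for these facts.

We identify
$$
   H_1(V;\Z)=\Z^k/\Z d
$$
by sending a loop to the intersection numbers of a spanning disk in
$\CP^n$ with $D_1,\dots,D_k$. The $i$-th unit vector corresponds to
the meridian $\mu_i$ of $D_i$. Evaluation on the meridians gives
\begin{equation}\label{eq:H1}
   H^1(X_d;\R)=\Bigl\{t\in\R^k\Bigm|\sum_it_id_i=0\Bigr\}.
\end{equation}

{\bf Results from the literature. }
The following are Theorems~1.15, 1.5 and~1.11 of~\cite{GS}, numbered
as in the arXiv version.

\begin{thm}[Ganatra--Siegel~\cite{GS}]\label{thm:GS}
Let $d$ and $d'$ have $k$ and $k'$ entries, respectively.

(a) If $d\preceq d'$, then $X_d\into X_{d'}$.

(b) If $|d|,|d'|\geq n+1$, inequality~\eqref{eq:GS} holds and
$X_d\into X_{d'}$, then $d\preceq d'$.

(c) If $|d|,|d'|\geq n+1$ and $X_d\into X_{d'}$, then there exist
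\begin{itemize}
\item positive integers $\ell,q$ with $|d|\leq\ell\leq|d'|$ and
$q(|d|-n-1)\leq\ell-n-1$,
\item nonzero vectors $x_1,\dots,x_\ell\in\Z_{\geq0}^k$, each with at
most $n$ nonzero coordinates, whose sum is $qd$,
\item nonzero vectors $y_1,\dots,y_\ell\in\Z_{\geq0}^{k'}$ whose sum
is $d'$,
\item a homomorphism $\Phi:\Z^k/\Z d\to\Z^{k'}/\Z d'$ with
$\Phi[x_r]=[y_r]$ for all $r$.
\end{itemize}
\end{thm}

\begin{thm}[Cieliebak--Mohnke~{\cite[Theorem~1.1]{CM}}]\label{thm:CM}
Every Lagrangian torus in $(\CP^n,\om)$ bounds a smooth disk whose
symplectic area is positive and at most $1/(n+1)$.
\end{thm}

\begin{thm}[Gromov~\cite{Gr}]\label{thm:Gromov}
A symplectic vector space contains no closed embedded exact Lagrangian
submanifold.
\end{thm}

{\bf The total degree. }
Deleting hyperplanes may bring the total degree of the target below
$n+1$, where Theorem~\ref{thm:GS}\,(b) and (c) do not apply. The next
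lemma takes care of this.

\begin{lemma}\label{lem:monotone}
If $|d|\geq n+1$ and $X_d\into X_{d'}$, then $|d'|\geq|d|$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:GS}\,(c) it suffices to show that $\delta:=|d'|$
is at least $n+1$. Let $u$ be the tuple consisting of $n+1$ entries
$1$. Then $u\preceq d$ and $d'\preceq(\delta)$, so
$X_u\into X_{(\delta)}$ by Theorem~\ref{thm:GS}\,(a).

Model $X_u$ on the coordinate hyperplanes with equal weights. Then
$\phi_a$ attains its minimum along the Clifford torus, so $\lambda_a$
vanishes there. The image of the Clifford torus is therefore a
Lagrangian torus $L$ which avoids a smooth hypersurface $D$ of degree
$\delta$ and is exact for the form $\lambda$ of weight $1/\delta$. By
Stokes' theorem, every disk $f$ with boundary on $L$ satisfies
$$
   \int_f\om=\int_{\partial f}\lambda+\frac{f\cdot D}{\delta}
   =\frac{f\cdot D}{\delta}\in\frac1\delta\Z.
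$$
Theorem~\ref{thm:CM} now gives $1/\delta\leq1/(n+1)$.
\end{proof}

{\bf Packings. }
We say that $I\subset\{1,\dots,k\}$ {\em packs into} $d'$ if there is
a map $\pi:I\to\{1,\dots,k'\}$ with
$$
   \sum_{i\in\pi^{-1}(j)}d_i\leq d'_j\qquad\text{for all }j.
$$

\begin{lemma}\label{lem:packing}
For $m(d)\geq1$ the following are equivalent:

(i) $d\preceq d'$;

(ii) $\{1,\dots,k\}$ packs into $d'$;

(iii) $\{i\mid d_i\geq2\}$ packs into $d'$, and $|d|\leq|d'|$.
\end{lemma}

\begin{proof}
The tuple $d$ packs into itself, and a packing persists when two bins
are merged or a bin is added. So (i) implies (ii). Conversely, given a
packing, duplicate an entry $1$ until all bins can be filled exactly,
and then add up the entries in each bin. This shows that (ii) implies
(i). Finally, (ii) and (iii) are equivalent because entries $1$ fit
into any unused room.
\end{proof}

\begin{lemma}\label{lem:large}
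If $|d|\geq n+1$ and $X_d\into X_{d'}$, then
$I_0:=\{i\mid d_i\geq2n+2\}$ packs into $d'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:monotone} we may apply Theorem~\ref{thm:GS}\,(c).
Let $|x_r|$ be the sum of the coordinates of $x_r$. Then
$$
   \sum_r(|x_r|-1)=q|d|-\ell\leq(q-1)(n+1).
$$
Hence the sum of the $|x_r|$ over all $r$ with $|x_r|\geq2$ is at most
$2(q-1)(n+1)$. Let $n_i$ be the number of indices $r$ for which $x_r$
is the $i$-th unit vector. Taking the $i$-th coordinate of
$\sum_rx_r=qd$, we find
$$
   n_i\geq qd_i-2(q-1)(n+1)\geq d_i\qquad\text{for }i\in I_0.
$$

If $x_r=x_s$ with $r\neq s$, then $y_r-y_s\in\Z d'$. Both vectors are
nonzero and nonnegative, and $y_r+y_s\leq d'$ in each coordinate, so
$y_r=y_s$. Thus for $i\in I_0$ the $n_i$ indices above share one
vector $y^{(i)}$. Choose $\pi(i)$ such that the $\pi(i)$-th coordinate
of $y^{(i)}$ is positive. The $j$-th coordinate of $\sum_ry_r=d'$ then
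gives
$$
   d'_j\geq\sum_{i\in\pi^{-1}(j)}n_i\geq\sum_{i\in\pi^{-1}(j)}d_i.
   \qedhere
$$
\end{proof}

\section{Whitney spheres}\label{sec:whitney}

We now construct the immersed spheres mentioned in the Introduction
and show that they restrict the action of a symplectic embedding on
first homology.
\medskip

{\bf The local model. }
Choose a smooth immersion $\gamma:[0,1]\to\C\setminus\{1\}$ such that
\begin{itemize}
\item $\gamma(t)=t\,u_0$ near $t=0$ and $\gamma(t)=(1-t)u_1$ near
$t=1$, for some $u_0,u_1\in\C\setminus0$;
\item on $(0,1)$ the curve $\gamma$ is injective and has positive real
part;
\item the loop $\gamma$ has winding number $1$ around the point $1$.
\end{itemize}
View $S^n$ as $[0,1]\times S^{n-1}$ with the two ends collapsed to the
poles. For $\eps>0$ define the {\em Whitney sphere}
$$
   w_\eps:S^n\to\C^n,\qquad w_\eps(t,x):=\eps\gamma(t)x,
   \qquad x\in S^{n-1}\subset\R^n.
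$$
Regard $\C^n$ as the chart $\{z_0=1\}$ of $\CP^n$.

\begin{lemma}\label{lem:model}
The map $w_\eps$ is a Lagrangian immersion for $\om$. It identifies
the two poles and no other points. The function
$Q_\eps:=z_1^2+\dots+z_n^2-\eps^2$ has no zero on its image, and has
winding number $1$ along the loop $t\mapsto w_\eps(t,x)$ for every
$x$.
\end{lemma}

\begin{proof}
Near each pole, $w_\eps$ is an injective real linear map in the
coordinate $tx$ or $(1-t)x$. Elsewhere its differential has image
spanned by $\gamma'(t)x$ and the vectors $\gamma(t)v$ with $v\perp x$.
So it is an immersion. An equation $\gamma(t)x=\gamma(s)x'$ with
$s,t\in(0,1)$ forces $\gamma(t)=\pm\gamma(s)$. Since $\Re\gamma>0$, we
get $t=s$ and $x=x'$.

In this chart $\om=-dd^cF(|z|^2)$ with $F(r)=\frac1{4\pi}\log(1+r)$.
The pullback of $-d^cF(|z|^2)$ under $w_\eps$ is
$$
   2\eps^2F'(\eps^2|\gamma|^2)\Im(\bar\gamma\gamma')\,dt.
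$$
This form is closed, so $w_\eps$ is Lagrangian. Finally,
$Q_\eps\circ w_\eps=\eps^2(\gamma-1)(\gamma+1)$. The two nonconstant
factors do not vanish and have winding numbers $1$ and $0$.
\end{proof}

{\bf Spheres in the complement. }
For a map $w:S^n\to V$ that identifies the poles, we call the image of
a path from one pole to the other a {\em double point loop}. As $S^n$
is simply connected, its homology class is well defined up to sign.

\begin{lemma}\label{lem:spheres}
The polynomials $s_1,\dots,s_k$ can be chosen such that for every $i$
with $d_i\geq2$ there is a Lagrangian immersion $w_i:S^n\to(V,\om)$
which identifies only the poles and whose double point loop represents
$\pm\mu_i$.
\end{lemma}

\begin{proof}
For each $i$ with $d_i\geq2$ choose unitary coordinates
$(z_0,\dots,z_n)$ on $\C^{n+1}$, depending on $i$. In these
coordinates put $p_i:=[1:0:\dots:0]$ and
$$
   s_i^\eps:=z_0^{d_i-2}(z_1^2+\dots+z_n^2-\eps^2z_0^2).
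$$
For $d_j=1$ let $s_j^\eps$ be a linear form independent of $\eps$. For
generic choices we have $s_j^0(p_i)\neq0$ whenever $j\neq i$. Pick a
closed ball $B_i$ around $p_i$ in the $i$-th affine chart on which
none of the $s_j^0$ with $j\neq i$ vanishes.

Fix $\eps>0$ so small that the $s_j^\eps$ with $j\neq i$ still have no
zero on $B_i$, and that the sphere $w_i:=w_\eps$ of the $i$-th chart
lies in $B_i$, for every $i$. By Lemma~\ref{lem:model}, no $s_j^\eps$
vanishes on the image of $w_i$. In the $i$-th chart, the winding
number of $s_j^\eps$ along the double point loop is $1$ for $j=i$ and
$0$ otherwise.

These properties survive a small perturbation of the $s_j^\eps$. By
Bertini's theorem we can perturb them to polynomials $s_j$ whose zero
sets are smooth and cross normally. The winding numbers are the
intersection numbers of the $D_j$ with a spanning disk in $B_i$, so
the loop represents $\mu_i$.
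\end{proof}

From now on we model the source $X_d$ on such polynomials, and on a
sublevel set whose interior contains the images of all the $w_i$.
\medskip

{\bf Lifting to the universal cover. }
We use the following standard comparison of K\"ahler forms,
cf.~\cite{CE}. Write $\om_\phi:=-dd^c\phi$.

\begin{lemma}\label{lem:Moser}
Let $\phi,\psi$ be smooth strictly plurisubharmonic functions on a
complex manifold $U$, with $\psi$ exhausting, and let $K\subset U$ be
compact. Then there are $C>0$ and a diffeomorphism $h$ of $U$,
isotopic to the identity, such that $h^*(C\om_\psi)=\om_\phi$ near
$K$.
\end{lemma}

\begin{proof}
Choose $R$ with $K\subset\{\psi<R\}$. After adding a constant to
$\phi$ and choosing $C$ large, we have $1<\phi<C-1$ on
$\{\psi\leq R+2\}$. On this set let $\chi$ be a regularized maximum of
$\phi$ and $\chi_1:=C(\psi-R)$, equal to the maximum wherever the two
functions differ by more than $1$. Then $\chi=\phi$ near $K$ and
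$\chi=\chi_1$ on $\{R+1\leq\psi\leq R+2\}$. Extend $\chi$ by $\chi_1$
to a strictly plurisubharmonic function on $U$.

The forms $\om_t:=(1-t)\om_\chi+t\om_{\chi_1}$ are K\"ahler. The
vector field $v_t$ defined by $i_{v_t}\om_t=d^c(\chi_1-\chi)$ has
compact support, and its time one flow $h$ satisfies
$h^*\om_1=\om_0$.
\end{proof}

\begin{prop}\label{prop:lift}
Let $H,H'\subset\CP^n$ be distinct hyperplanes and
$U:=\CP^n\setminus(H\cup H')$. Let $\iota:X_d\to U$ be an embedding
with $\iota^*\om=c\,\om$ for some $c>0$. Then
$$
   \iota_*\mu_i=0\in H_1(U;\Z)\qquad\text{whenever }d_i\geq2.
$$
\end{prop}

\begin{proof}
Identify $U$ biholomorphically with $\C^*\times\C^{n-1}$. We have
$\om=\om_\phi$ on $U$, where $\phi$ is the function of weight
$(\frac12,\frac12)$. Put
$$
   \psi:=(\log|z_1|)^2+|z_2|^2+\dots+|z_n|^2.
$$
Apply Lemma~\ref{lem:Moser} with $K=\iota(X_d)$. Then
$w:=h\circ\iota\circ w_i$ is a Lagrangian immersion of $S^n$ into
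$(U,\om_\psi)$. It identifies only the poles, and its double point
loop represents $\pm\iota_*\mu_i$ in $H_1(U;\Z)=\pi_1(U)=\Z$.

The universal covering is
$$
   \C^n\to U,\qquad(\zeta,z_2,\dots,z_n)\mapsto(e^\zeta,z_2,\dots,z_n).
$$
It pulls $\psi$ back to $(\Re\zeta)^2+|z_2|^2+\dots+|z_n|^2$, so it
pulls $\om_\psi$ back to a linear symplectic form. Since $n\geq2$, the
map $w$ lifts to a Lagrangian immersion $\tilde w:S^n\to\C^n$. The
images of the poles under $\tilde w$ differ by the deck transformation
$\pm\iota_*\mu_i$. If this is nontrivial, then $\tilde w$ is
injective. Its image is then an embedded Lagrangian sphere, which is
exact because $H^1(S^n;\R)=0$. This contradicts
Theorem~\ref{thm:Gromov}.
\end{proof}

\begin{example}\label{ex:data}
Let $n=5$, $d=(1,2,3)$ and $d'=(4,1,1)$. Take $\ell=6$, $q=2$ and
\begin{align*}
 x_1=\dots=x_4&=(0,1,0),& x_5&=(0,0,1),& x_6&=(2,0,5),\\
 y_1=\dots=y_4&=(1,0,0),& y_5&=(0,1,0),& y_6&=(0,0,1).
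\end{align*}
The group $\Z^3/\Z d$ is free on $[x_1]$ and $[x_5]$, and
$[x_6]=-4[x_1]-[x_5]$. So there is a homomorphism $\Phi$ with
$\Phi[x_r]=[y_r]$ for all $r$, and all conditions in
Theorem~\ref{thm:GS}\,(c) hold. Nevertheless $d\not\preceq d'$. Here
$\Phi$ sends the meridian of the cubic to the meridian of one of the
two hyperplanes. By Proposition~\ref{prop:lift}, no symplectic
embedding induces such a map.
\end{example}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:delete}]
Let $D'_1,\dots,D'_{k'}$ be the components of the target divisor, and
denote the Liouville form of a target weight $a$ by $\lambda'_a$. By
assumption there are a positive weight $a^0$ and an embedding
$\iota:X_d\to\CP^n\setminus\bigcup_jD'_j$ such that
$\iota^*\lambda'_{a^0}-c\lambda$ is exact, where $\lambda$ is the
Liouville form of $X_d$ and $c>0$. In particular
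$\iota^*\om=c\,\om$. For every target weight $a$ put
$$
   \theta(a):=[\iota^*(\lambda'_a-\lambda'_{a^0})]\in H^1(X_d;\R).
$$
The map $\theta$ is affine, and $\theta(a^0)=0$.

Suppose that $\theta(a)=0$, and let $d''$ consist of the entries
$d'_j$ with $a_j>0$. Then $\iota^*\lambda'_a-c\lambda$ is exact. The
compact set $\iota(X_d)$ lies in a large sublevel set of the function
of weight $a$, and this sublevel set is a model for $X_{d''}$. Hence
$X_d\into X_{d''}$. It therefore suffices to find a zero of $\theta$
which is positive on all nonlinear components and on at most $m(d)$
hyperplanes.

Let $J:=\{j\mid d'_j=1\}$. If $J$ is empty, take $a=a^0$. Otherwise,
for $j\in J$ let $h_j$ be the weight equal to the $j$-th unit vector.
For distinct $j,j'\in J$, the closed form
$\lambda'_{h_j}-\lambda'_{h_{j'}}$ is defined on all of
$\CP^n\setminus(D'_j\cup D'_{j'})$. By Proposition~\ref{prop:lift},
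the class $\theta(h_j)-\theta(h_{j'})$ vanishes on every $\mu_i$ with
$d_i\geq2$. In view of~\eqref{eq:H1}, it lies in
$$
   \Bigl\{t\in\R^k\Bigm| t_i=0\text{ if }d_i\geq2,\ \sum_it_i=0\Bigr\},
$$
a vector space of dimension $m(d)-1$. So the points $\theta(h_j)$,
$j\in J$, lie in an affine space of dimension $m(d)-1$.

Put $\beta:=\sum_{j\in J}a^0_j$ and
$g:=\beta^{-1}\sum_{j\in J}a^0_jh_j$. Then $\theta(g)$ is a convex
combination of the $\theta(h_j)$. By Carath\'eodory's theorem there is
a convex combination $g'$ of at most $m(d)$ of the $h_j$ with
$\theta(g')=\theta(g)$. Set
$$
   a:=a^0+\beta(g'-g).
$$
This vector agrees with $a^0$ outside $J$ and with $\beta g'$ on $J$.
So it is a weight with the required support, and
$\theta(a)=\theta(a^0)+\beta\bigl(\theta(g')-\theta(g)\bigr)=0$.
\end{proof}

As a consequence, the hyperplanes of the target can be left out of
assumption~\eqref{eq:GS}.

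\begin{prop}\label{prop:range}
Let $e$ be a tuple with $m(e)\geq1$ and $|e|\geq n+1$. If
$X_e\into X_{d'}$ and
$$
   \nu(d')-\nu(e)<|e|-n-1,
$$
then $e\preceq d'$.
\end{prop}

\begin{proof}
Theorem~\ref{thm:delete} gives a subtuple $d''$ of $d'$ with
$X_e\into X_{d''}$ and
$$
   |d''|\leq\nu(d')+m(e)=|e|+\nu(d')-\nu(e)<2|e|-n-1.
$$
Lemma~\ref{lem:monotone} gives $|d''|\geq n+1$. Hence $e\preceq d''$
by Theorem~\ref{thm:GS}\,(b). A packing into $d''$ is also a packing
into $d'$, so $e\preceq d'$ by Lemma~\ref{lem:packing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One implication is Theorem~\ref{thm:GS}\,(a). For the other, suppose
that $X_d\into X_{d'}$ but $d\not\preceq d'$. We have $|d|\leq|d'|$ by
Lemma~\ref{lem:monotone}. So by Lemma~\ref{lem:packing} the set
$I_1:=\{i\mid d_i\geq2\}$ does not pack into $d'$. Its subset $I_0$
does, by Lemma~\ref{lem:large}. Choose $I$ maximal among the sets that
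pack into $d'$ and satisfy $I_0\subset I\subset I_1$. Pick
$i_*\in I_1\setminus I$ and put $\tau:=d_{i_*}$. Since
$i_*\notin I_0$,
\begin{equation}\label{eq:tau}
   1\leq\tau-1\leq\min\{\Delta-1,2n\}.
\end{equation}

Let $e$ be obtained from $d$ by keeping the entries with index in
$I\cup\{i_*\}$ and splitting every other entry into entries $1$. Then
$|e|=|d|$, $m(e)\geq1$ and $e\preceq d$. Hence
$X_e\into X_d\into X_{d'}$. By maximality of $I$ the set
$I\cup\{i_*\}$ does not pack into $d'$, so $e\not\preceq d'$.

Fix a packing of $I$. It uses only the $p$ nonlinear bins, and it
leaves room at most $\tau-1$ in each of them, since otherwise $i_*$
could be added. Thus
$$
   \nu(d')\leq\sum_{i\in I}d_i+p(\tau-1)=\nu(e)+(p-1)(\tau-1)-1.
$$
Moreover, $(p-1)(\tau-1)\leq|e|-n-1$. This follows
from~\eqref{eq:main} and~\eqref{eq:tau} if $p\geq1$, and from
$|e|\geq n+1$ if $p=0$. Therefore $\nu(d')-\nu(e)<|e|-n-1$, and
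Proposition~\ref{prop:range} yields $e\preceq d'$, a contradiction.
\end{proof}

Corollary~\ref{cor:one} is the case $p=1$, rewritten with
Lemma~\ref{lem:packing}.

\begin{proof}[Proof of Theorem~\ref{thm:quadrics}]
Put $b':=\sum_j\lfloor d'_j/2\rfloor$. By Lemma~\ref{lem:packing}, the
relation $d\preceq d'$ means that $|d|\leq|d'|$ and $b\leq b'$. By
Theorem~\ref{thm:GS}\,(a) and Lemma~\ref{lem:monotone}, it remains to
rule out an embedding $X_d\into X_{d'}$ with $b>b'$.

Suppose there is one. Each odd nonlinear entry of $d'$ contributes at
least $1$ to $b'$, so $o\leq b'\leq b-1$. If $m+b\geq n-1$, then
$|d|=(m+b)+b\geq n+o$. Thus $|d|\geq n+o$ under either hypothesis.

Let $e$ consist of $b'+1$ entries $2$ and $|d|-2b'-2\geq m$ entries
$1$. Then $|e|=|d|$ and $e\preceq d$, so $X_e\into X_{d'}$. Since
$\nu(d')=2b'+o$, we have
$$
   \nu(d')-\nu(e)=o-2<|e|-n-1.
$$
Proposition~\ref{prop:range} gives $e\preceq d'$. But the bins of $d'$
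hold at most $b'$ entries $2$, a contradiction.
\end{proof}

\end{document}
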